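\documentclass[11pt,reqno]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathsf T}
\newcommand{\cD}{\mathcal D}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{The rate of gradient descent for Bures-Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gradient descent with unit step size for the Wasserstein barycenter of Gaussian measures whose covariance spectra lie in an interval with endpoint ratio $\kappa$. We prove that, in every dimension, each iteration multiplies the optimality gap by at most $1-1/\kappa$. The proof rests on a Polyak-\L{}ojasiewicz (PL) inequality whose constant does not depend on the smallest eigenvalue of the iterate. We then show that the exponent of $\kappa$ is optimal: for every $\eps>0$, all large $\kappa$ and every number of iterations, there is an instance on which the average contraction factor is at least $1-\kappa^{-1+\eps}$. This holds even though the asymptotic factor on each fixed instance is $1-\Omega(\kappa^{-1/2})$. The same tools improve the rate of stochastic gradient descent and give a mirror descent method with global contraction factor $1-\kappa^{-1/2}$.
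\end{abstract}

\section{Introduction}

Let $Q$ be a distribution over probability measures on $\R^D$, such as the law of a random measure or the empirical distribution of a sample of measures. A \emph{Wasserstein barycenter}~\cite{AC11} of $Q$ is a minimizer $\bar b$ of
\[
G(b):=\frac12\int W_2^2(b,\cdot)\ud Q .
\]
This paper concerns the case where $Q$ is supported on centered Gaussians, which we identify with their covariance matrices. The standard way to compute $\bar b$ is then the iteration
\begin{equation}\label{eq:gd}
\Sigma_{t+1}=S(\Sigma_t)\,\Sigma_t\,S(\Sigma_t),\qquad
S(\Sigma):=\int\Sigma^{-1/2}(\Sigma^{1/2}A\Sigma^{1/2})^{1/2}\Sigma^{-1/2}\ud Q(A),
\end{equation}
of \'Alvarez-Esteban et al.~\cite{ABCM16}. It is Riemannian gradient descent with unit step size on the Bures-Wasserstein manifold~\cite{ZP19}, and we call it GD. It has no tuning parameter. Our question is how many iterations it needs.

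Chewi, Maunu, Rigollet and Stromme~\cite{CMRS20} gave the first answer. Although $G$ is not geodesically convex, they showed that it satisfies a PL inequality. They deduced that the optimality gap contracts by the factor $1-\zeta^2/4$ if $\|A\|\le1$ and $\det A\ge\zeta$ on $\supp Q$. When the eigenvalues are only known to lie in $[1/\kappa,1]$, the parameter $\zeta$ can be as small as $\kappa^{-D}$. Brahmachari, Rubboli and Tomamichel~\cite{BRT} obtained a linear rate for a more general problem, again with a dependence on the dimension.

The determinant appears because the PL constant of~\cite{CMRS20} degrades with the smallest eigenvalue of the iterate, and GD does not preserve a lower bound on this eigenvalue~\cite{ACGS21,Afh26}. Two works remove the dimension by changing the algorithm. Altschuler, Chewi, Gerber and Stromme~\cite{ACGS21} reduce the step size to $1/(2\kappa)$ and reach relative accuracy $\delta$ in $O(\kappa^{5/2}\ln(1/\delta))$ iterations. Afham~\cite{Afh26} keeps the unit step, clips the spectrum after each iteration, and needs $\kappa^{3/2}\ln(1/\delta)$ iterations. The latter is the best dimension-free bound we know of, and it does not apply to~\eqref{eq:gd} itself. Sra~\cite{Sra26} proves linear convergence, from any positive definite starting point, for a family of iterations that includes~\eqref{eq:gd}. His proof confines the iterates to a spectral box; we do not compare constants with that result.

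We show that GD, unmodified, needs at most $\kappa\ln(1/\delta)$ iterations (Theorem~\ref{thm:upper}), and that no dimension-free bound for GD can have a smaller exponent of $\kappa$ (Theorem~\ref{thm:lower}). The upper bound follows the PL framework of~\cite{CMRS20}. The new ingredient is a PL inequality that holds uniformly up to the boundary of the positive definite cone (Theorem~\ref{thm:pl}), so that the smallest eigenvalue of the iterates plays no role. For the lower bound we build instances on which GD runs a clock, and the clock keeps the iterates close to saddle points.

\medskip\noindent{\sc Notation.}
We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the operator norm, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{\HS}$ for the trace inner product and its norm. The Loewner order is $\preceq$. The centered Gaussians with covariances $\Sigma_t$ and $\bar\Sigma$ are $b_t$ and $\bar b$, and $\Delta_t:=G(b_t)-G(\bar b)$. We always assume $\int\Tr A\ud Q(A)<\infty$.

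\section{Main results}

Our upper bounds need only averaged information on the spectra. For $0<\alpha\le\beta$, say that $Q$ is \emph{$(\alpha,\beta)$-conditioned} if
\begin{equation}\label{eq:cond}
\int\sqrt{\lambda_{\min}(A)}\ud Q(A)\ge\alpha
\qquad\text{and}\qquad
\sup_{|e|=1}\int\sqrt{e^\top Ae}\ud Q(A)\le\beta ,
\end{equation}
and put $\kappa:=\beta^2/\alpha^2$. This holds when all eigenvalues on $\supp Q$ lie in $[\alpha^2,\beta^2]$, but it also allows singular matrices. The best such $\kappa$ is no larger than the averaged condition numbers of~\cite{ACGS21,Afh26}.

\begin{thm}\label{thm:upper}
Let $Q$ be $(\alpha,\beta)$-conditioned. Then $Q$ has a unique barycenter $\bar b$, and GD started at any $0\prec\Sigma_0\preceq\beta^2I$ satisfies
\[
\frac1{2\sqrt\kappa}\,W_2^2(b_T,\bar b)\le G(b_T)-G(\bar b)\le\Bigl(1-\frac1\kappa\Bigr)^T\,[G(b_0)-G(\bar b)] .
\]
Moreover, $\Delta_{t+1}\le\bigl(1-\frac1{2\sqrt\kappa}\bigr)\Delta_t$ for all $t\ge\kappa\ln(4D\kappa)$.
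\end{thm}

The restriction on $\Sigma_0$ costs at most one iteration, since $\Sigma_1\preceq\beta^2I$ for every $\Sigma_0\succ0$. Under the hypotheses of~\cite[Theorem~1]{CMRS20} one can take $\kappa=1/\zeta$. The factor $2\zeta^{-1}(1-\zeta^2/4)^T$ of that theorem therefore improves to $2\zeta^{-1/2}(1-\zeta)^T$.

The last assertion of Theorem~\ref{thm:upper} suggests that $\sqrt\kappa$ might be the true dimension-free complexity of GD. Our second result shows that it is not.

\begin{thm}\label{thm:lower}
For every $\eps\in(0,1)$ there is $\kappa_0$ with the following property. For all $\kappa\ge\kappa_0$ and all $T\ge1$, there exist a dimension $D$, a finitely supported $Q$ whose matrices have all their eigenvalues in $[1/\kappa,1]$, and $b_0\in\supp Q$, such that GD satisfies
\[
G(b_T)-G(\bar b)>\Bigl(1-\frac1{\kappa^{1-\eps}}\Bigr)^T\,[G(b_0)-G(\bar b)] .
\]
If $T\le\kappa^{1-\eps}$, one can take $D\le\kappa^8$.
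\end{thm}

Thus the dimension-free iteration complexity of GD is $\kappa^{1-o(1)}\ln(1/\delta)$, uniformly in $\delta\le1/2$. Because $T$ is arbitrary, the exponent cannot be improved even at the price of a prefactor depending on $\kappa$. In dimension polynomial in $\kappa$, halving the gap can already take $\kappa^{1-o(1)}$ iterations, so the length of the first phase in Theorem~\ref{thm:upper} has the right exponent too. The two one-step factors in Theorem~\ref{thm:upper} are optimal up to absolute constants, as planar examples show.

\begin{pro}\label{pro:planar}
For each $\kappa\ge3$ there are two instances with $D=2$, in which $\Sigma_0$ and the matrices in $\supp Q$ have eigenvalues in $[1/\kappa,1]$, with the following properties. In the first, $\Delta_0>0$ and $\Delta_1/\Delta_0=1-O(1/\kappa)$. In the second, $b_0\ne\bar b$ and, for all $T$,
\[
W_2^2(b_T,\bar b)\ge\frac12\Bigl(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Bigr)^{4T}W_2^2(b_0,\bar b).
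\]
\end{pro}

The inequalities behind Theorem~\ref{thm:upper} apply to two other algorithms. Stochastic gradient descent (SGD) draws $\mu_0,\dots,\mu_n$ independently from $Q$, starts at $b_0=\mu_0$, and obtains $b_{t+1}$ by moving a fraction $\eta_t$ of the way along the geodesic from $b_t$ to $\mu_{t+1}$.

\begin{thm}\label{thm:sgd}
Let $Q$ be $(\alpha,\beta)$-conditioned, with $0\prec A\preceq\beta^2I$ almost surely. Then SGD with the step sizes~\eqref{eq:steps} satisfies
\[
\E W_2^2(b_n,\bar b)\le\frac{6\kappa^{5/2}\var(Q)}{n},\qquad\text{where }\var(Q):=2G(\bar b).
\]
\end{thm}

The corresponding constants are $96\zeta^{-5}$ in~\cite{CMRS20} and $96\kappa^{7/2}$ in~\cite{ACGS21}, both under a uniform lower bound on the spectra. The last result shows that Theorem~\ref{thm:lower} is a limitation of GD and not of the barycenter problem. A different use of the same matrix $S(\Sigma_t)$ attains the exponent $1/2$ from the first iteration.

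\begin{thm}\label{thm:md}
Let $Q$ be $(\alpha,\beta)$-conditioned, with $\int\|A\|^{1/2}\ud Q(A)\le\beta$. The mirror descent iteration
\[
\Sigma_0=\beta^2I,\qquad\Sigma_{t+1}^{-1/2}=\Sigma_t^{-1/2}+\beta^{-1}\bigl(I-S(\Sigma_t)\bigr)
\]
is well defined and satisfies $W_2^2(b_T,\bar b)\le(1-\kappa^{-1/2})^T\,W_2^2(b_0,\bar b)$.
\end{thm}

\begin{rem}
We do not know whether $\kappa^{1-\eps}$ in Theorem~\ref{thm:lower} can be replaced by a constant multiple of $\kappa$ for all $T$. We make no claim that the exponents in Theorems~\ref{thm:sgd} and~\ref{thm:md} are optimal.
\end{rem}

\section{Upper bounds on the Bures-Wasserstein manifold}

Throughout this section, $Q$ is $(\alpha,\beta)$-conditioned.

\subsection{Notation and background}

The following facts are standard; see~\cite{BJL19}. Let $\Sigma=XX^\top$ with $X$ invertible, and let $A\succeq0$. The optimal transport map from $\Sigma$ to $A$ is the positive semidefinite matrix
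\begin{equation}\label{eq:map}
\T_A=X^{-\top}(X^\top AX)^{1/2}X^{-1}.
\end{equation}
It does not depend on the choice of $X$, it satisfies $\T_A\Sigma\T_A=A$, and $S:=S(\Sigma)=\int\T_A\ud Q(A)$. Operator monotonicity of the square root gives
\begin{equation}\label{eq:order}
\sqrt{\lambda_{\min}(A)}\;\Sigma^{-1/2}\preceq\T_A\preceq\|A\|^{1/2}\,\Sigma^{-1/2}.
\end{equation}
For $\Gamma\succeq0$ and any square matrix $Y$ with $YY^\top=A$,
\begin{equation}\label{eq:procrustes}
W_2^2(\Gamma,A)=\min_{ZZ^\top=\Gamma}\|Z-Y\|_{\HS}^2,
\qquad\text{and}\qquad W_2^2(\Sigma,A)=\|X-\T_AX\|_{\HS}^2 ,
\end{equation}
where $Z$ ranges over square matrices. In terms of factors, a step of GD is $X\mapsto X^+:=SX$, and we write $\Sigma^+:=S\Sigma S$. The Wasserstein gradient of $G$ has norm $\|\nabla G(\Sigma)\|_\Sigma=\|(I-S)X\|_{\HS}$.

By~\eqref{eq:order}, $S\succ0$. For a unit vector $e$ we have $|X^\top Se|\le\int|X^\top\T_Ae|\ud Q=\int\sqrt{e^\top Ae}\ud Q\le\beta$. Hence
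\begin{equation}\label{eq:ceiling}
0\prec\Sigma^+\preceq\beta^2I\qquad\text{for every }\Sigma\succ0.
\end{equation}
We also use the following identity, valid for symmetric $\T$ and vectors $x,z$:
\begin{equation}\label{eq:identity}
|z-\T x|^2-|x-\T x|^2-\langle I-\T,\,zz^\top-xx^\top\rangle=(z-x)^\top\T(z-x).
\end{equation}

\subsection{Properties of the barycenter functional}

\subsubsection{Variance inequality and smoothness}

The next lemma is essentially known; see~\cite{AC11,ABCM16}, \cite[Theorems~6 and~7]{CMRS20} and~\cite{ACGS21}. Appendix~\ref{app:basic} gives a proof under hypothesis~\eqref{eq:cond}.

\begin{lem}\label{lem:basic}
There is $0\prec\bar\Sigma\preceq\beta^2I$ with $S(\bar\Sigma)=I$. Every probability measure $b$ with finite second moment satisfies
\begin{equation}\label{eq:variance}
G(b)-G(\bar b)\ge\frac1{2\sqrt\kappa}W_2^2(b,\bar b),
\end{equation}
so $\bar b$ is the unique barycenter. For every $\Sigma\succ0$ and every square matrix $Z$,
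\begin{align}
G(\Sigma^+)&\le G(\Sigma)-\tfrac12\|\nabla G(\Sigma)\|_\Sigma^2,\label{eq:descent}\\
G(ZZ^\top)&\le G(\bar\Sigma)+\tfrac12\|Z-\bar\Sigma^{1/2}\|_{\HS}^2 .\label{eq:smooth}
\end{align}
\end{lem}

\subsubsection{Relative convexity}

The Bregman divergence of the convex function $\Sigma\mapsto-2\Tr\Sigma^{1/2}$ is
\[
\cD(\Gamma\,\|\,\Sigma):=\Tr(\Sigma^{-1/2}\Gamma)-2\Tr\Gamma^{1/2}+\Tr\Sigma^{1/2}.
\]
The maximum of $\Tr Z$ subject to $ZZ^\top=\Gamma$ is $\Tr\Gamma^{1/2}$. With $X=\Sigma^{1/2}$, this gives
\begin{equation}\label{eq:bregman}
\cD(\Gamma\,\|\,\Sigma)=\min_{ZZ^\top=\Gamma}\langle Z-X,\;X^{-1}(Z-X)\rangle .
\end{equation}

\begin{lem}\label{lem:relative}
Let $\beta_1:=\int\|A\|^{1/2}\ud Q(A)$. For all $\Sigma\succ0$ and $\Gamma\succeq0$,
\[
\alpha\,\cD(\Gamma\,\|\,\Sigma)\le2G(\Gamma)-2G(\Sigma)-\langle I-S(\Sigma),\Gamma-\Sigma\rangle\le\beta_1\,\cD(\Gamma\,\|\,\Sigma).
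\]
\end{lem}

\begin{proof}
Let $X=\Sigma^{1/2}$. Sum~\eqref{eq:identity} over the columns of $X$ and $Z$, and minimize over $ZZ^\top=\Gamma$. By~\eqref{eq:procrustes} with $Y=\T_AX$,
\[
W_2^2(\Gamma,A)-W_2^2(\Sigma,A)-\langle I-\T_A,\Gamma-\Sigma\rangle=\min_{ZZ^\top=\Gamma}\langle Z-X,\T_A(Z-X)\rangle .
\]
Bound the right-hand side using~\eqref{eq:order} and~\eqref{eq:bregman}, and integrate with respect to $Q$.
\end{proof}

\subsubsection{A uniform PL inequality}

To prove a PL inequality one usually compares $\Sigma$ with $\bar\Sigma$. We compare it instead with a compression of $\bar\Sigma$ to a subspace that depends on $\Sigma$. Each discarded direction costs at most $\beta^2$, and the gradient in that direction pays for it.

\begin{thm}[PL inequality]\label{thm:pl}
For every $0\prec\Sigma\preceq\beta^2I$,
\[
G(\Sigma)-G(\bar\Sigma)\le\frac\kappa2\,\|\nabla G(\Sigma)\|_\Sigma^2 .
\]
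If moreover $\|\nabla G(\Sigma)\|_\Sigma\le\alpha/2$, the same bound holds with $2\sqrt\kappa$ in place of $\kappa$.
\end{thm}

\begin{proof}
Let $X=\Sigma^{1/2}$ and $K:=I-S+\alpha X^{-1}$. Work in an orthonormal basis in which $K=\diag(k_1,\dots,k_D)$, and put $r_i:=k_i\Sigma_{ii}-2\alpha X_{ii}$. The $i$th row of $(I-S)X=KX-\alpha I$ has squared norm
\[
g_i^2=k_i^2\Sigma_{ii}-2\alpha k_iX_{ii}+\alpha^2=k_ir_i+\alpha^2,
\]
and $\sum_ig_i^2=\|\nabla G(\Sigma)\|_\Sigma^2$. For any $\Gamma\succeq0$, the lower bound of Lemma~\ref{lem:relative} gives
\begin{align}
2G(\Sigma)-2G(\Gamma)&\le\bigl[\langle K,\Sigma\rangle-2\alpha\Tr X\bigr]-\bigl[\langle K,\Gamma\rangle-2\alpha\Tr\Gamma^{1/2}\bigr]\notag\\
&\le\sum_{i=1}^D\bigl(r_i+2\alpha\sqrt{\Gamma_{ii}}-k_i\Gamma_{ii}\bigr),\label{eq:rows}
\end{align}
where we used $(\Gamma^{1/2})_{ii}\le\sqrt{\Gamma_{ii}}$. If $k_i>0$, the $i$th summand is at most $r_i+\alpha^2/k_i=g_i^2/k_i$.

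Let $\Pi$ be the coordinate projection onto $\mathcal I:=\{i:k_i\ge1/\kappa\}$, and take $\Gamma=\Pi\bar\Sigma\Pi$. Then $\Gamma_{ii}=0$ for $i\notin\mathcal I$. Also,~\eqref{eq:smooth} with $Z=\Pi\bar\Sigma^{1/2}$ gives $2G(\Gamma)-2G(\bar\Sigma)\le\sum_{i\notin\mathcal I}\bar\Sigma_{ii}$. Since $\bar\Sigma_{ii}\le\beta^2$,
\[
2G(\Sigma)-2G(\bar\Sigma)\le\sum_{i\in\mathcal I}\kappa g_i^2+\sum_{i\notin\mathcal I}(r_i+\beta^2).
\]
Let $i\notin\mathcal I$. From $\Sigma\preceq\beta X$ and $\beta/\kappa\le\alpha$ we get $r_i\le(\beta/\kappa-2\alpha)X_{ii}\le0$. As $\kappa k_i<1$, it follows that
\[
r_i+\beta^2\le\kappa k_ir_i+\kappa\alpha^2=\kappa g_i^2 .
\]
This proves the first claim.

If $\|\nabla G(\Sigma)\|_\Sigma\le\alpha/2$, then $|k_iX_{ii}-\alpha|\le\alpha/2$ for all $i$. Since $0<X_{ii}\le\beta$, we obtain $k_i\ge1/(2\sqrt\kappa)$ for all $i$. Now apply~\eqref{eq:rows} with $\Gamma=\bar\Sigma$.
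\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By~\eqref{eq:ceiling}, Theorem~\ref{thm:pl} applies at every iterate. Together with~\eqref{eq:descent} it gives $\Delta_{t+1}\le(1-1/\kappa)\Delta_t$. The bound on the distance is~\eqref{eq:variance}.

By~\eqref{eq:smooth}, $\Delta_0\le\frac12\|\Sigma_0^{1/2}-\bar\Sigma^{1/2}\|_{\HS}^2\le D\beta^2/2$. For $t\ge\kappa\ln(4D\kappa)$ we thus have $\Delta_t\le\alpha^2/8$, and~\eqref{eq:descent} gives $\|\nabla G(\Sigma_t)\|_{\Sigma_t}\le\alpha/2$. The second part of Theorem~\ref{thm:pl} yields the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sgd}]
We use~\cite[Theorem~5]{CMRS20} with PL constant $1/\kappa$. It states that if $\|\nabla G\|^2\ge\frac2\kappa[G-G(\bar b)]$ at all iterates of SGD with step sizes
\begin{equation}\label{eq:steps}
\eta_t=\frac1\kappa-\sqrt{\frac1{\kappa^2}-\frac{2(t+2\kappa^2)-1}{(t+2\kappa^2)^2}}\in(0,1],
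\end{equation}
then $\E G(b_n)-G(\bar b)\le3\kappa^2\var(Q)/n$. A step towards $A$ replaces $X$ with $(1-\eta_t)X+\eta_t\T_AX$, and $\|\T_AX\|^2=\|A\|\le\beta^2$. So all iterates satisfy $0\prec\Sigma_t\preceq\beta^2I$, and Theorem~\ref{thm:pl} supplies the hypothesis. We conclude with~\eqref{eq:variance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:md}]
Given Lemma~\ref{lem:relative}, this is the usual analysis of mirror descent under relative smoothness~\cite{BBT17,LFN18}. By~\eqref{eq:order}, $S(\Sigma_t)\preceq\beta\Sigma_t^{-1/2}$. The right-hand side of the update is therefore at least $\beta^{-1}I$, so $0\prec\Sigma_{t+1}\preceq\beta^2I$. The update and the definition of $\cD$ give
\[
\langle I-S(\Sigma_t),\Sigma_{t+1}-\bar\Sigma\rangle=\beta\bigl[\cD(\bar\Sigma\,\|\,\Sigma_t)-\cD(\bar\Sigma\,\|\,\Sigma_{t+1})-\cD(\Sigma_{t+1}\,\|\,\Sigma_t)\bigr].
\]
At $\Sigma_t$, apply the upper bound of Lemma~\ref{lem:relative} with $\Gamma=\Sigma_{t+1}$ and the lower bound with $\Gamma=\bar\Sigma$. Subtracting,
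\[
0\le2\Delta_{t+1}\le(\beta-\alpha)\,\cD(\bar\Sigma\,\|\,\Sigma_t)-\beta\,\cD(\bar\Sigma\,\|\,\Sigma_{t+1}).
\]
Finally,~\eqref{eq:procrustes} and~\eqref{eq:bregman} give $W_2^2(b_t,\bar b)\le\beta\,\cD(\bar\Sigma\,\|\,\Sigma_t)$, with equality at $t=0$.
\end{proof}

\section{A lower bound for gradient descent}

In this section we prove Theorem~\ref{thm:lower}. The iterates will be block diagonal, and the argument has four steps.
\begin{itemize}
\item[(i)] Certain $2\times2$ blocks, called \emph{sites}, are unstable when they are small: left alone, they grow. A weak periodic signal keeps them small.
\item[(ii)] Scalar blocks can act as NOR gates. A circuit of such gates turns the growth of one site after another into this periodic signal, and sends it to all the sites still waiting. One growing site can supply the signal to $\kappa^{1-\eps}$ others.
\item[(iii)] When one group of sites is used up, it starts a smaller group. This extends the construction to arbitrary $T$.
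\item[(iv)] A fixed point argument tunes one parameter per site so that every site grows on schedule.
\end{itemize}
Stabilization by periodic forcing is classical in control theory~\cite{Mee80}. Circuits have been simulated by other descent dynamics, notably symmetric Hopfield networks~\cite{SO03}, and chains of saddle points are used to slow down Euclidean gradient descent in~\cite{DJL17}. Here these effects must be produced by a barycenter functional, with almost no loss in the condition number. The proofs of the four lemmas below are in Appendix~\ref{app:proofs}.

\subsection{Networks}

Split $\R^D$ into coordinate blocks $v$. Write $w_v$ for the component in block $v$ of a vector $w$, and $X_v$ for the corresponding block of a block diagonal matrix $X$. A \emph{network} is a finite family of nonzero vectors $w$, called \emph{links}. A link \emph{meets} $v$ if $w_v\ne0$, and $X_{[w]}$ denotes the restriction of $X$ to the blocks that $w$ meets.

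Partition the links into $J$ classes so that no two links in a class meet a common block. For $\sigma>0$, let
\[
A_j:=\sigma^2I+J^2\sum_{w\text{ in class }j}ww^\top .
\]
Let $Q$ be the law of $UA_jU$, where $j$ is uniform in $\{1,\dots,J\}$ and $U$ multiplies each block by an independent uniform sign. All eigenvalues on $\supp Q$ lie in $[\sigma^2,\sigma^2+J^2\max|w|^2]$. We call the matrix $w_vw_v^\top/|X^\top w|$ the \emph{gain} of $w$ on $v$.

\begin{lem}\label{lem:network}
Let $X$ be invertible and block diagonal, and let $\Sigma=XX^\top$. Then $S=S(\Sigma)$ is block diagonal, $S\succeq\sigma\Sigma^{-1/2}$, and $S_v$ dominates the sum of the gains on $v$. Moreover $X_v^+=E_v+\sum_wY_{w,v}$, where the sum is over the at most $J$ links that meet $v$, and
\[
\|E_v\|\le\sigma,\qquad\|Y_{w,v}\|\le|w_v|,\qquad
\Bigl\|Y_{w,v}-\frac{w_vw_v^\top}{|X^\top w|}X_v\Bigr\|\le\frac{\sigma\varrho_w}J,
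\qquad\varrho_w:=\frac{|w|\,\|X_{[w]}\|}{|X^\top w|}.
\]
\end{lem}

\subsection{The construction}\label{sec:construction}

Fix an odd integer $L$, and let $\theta\le1/200$ be a positive absolute constant, chosen in Appendix~\ref{app:sites}. Let $F$ be a large integer, let $N\ge1$ be arbitrary, and put
\[
m:=F^L,\qquad\tau:=4mF .
\]
Asymptotic notation refers to $F\to\infty$. Implied constants and the meaning of ``large'' depend on $L$ and $\theta$ only. In particular they do not depend on $N$, on time, or on the parameters $\xi_s$ below.

\medskip\noindent{\sf\underline{Anchors.}}
Let $\omega>0$ and let $q$ be a vector. To add the \emph{anchored link} $(\omega,q)$ means to add a new scalar block $c$, its \emph{anchor}, with basis vector $e_c$, together with the two links
\[
He_c\qquad\text{and}\qquad w=\omega\,(q+e_c/H),\qquad\text{where }H:=F\sqrt\omega .
\]
No other link meets $c$. With $\chi:=X_c/H$, the gain of $w$ on a block $v\ne c$ is
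\begin{equation}\label{eq:gain}
\frac{\omega\,q_vq_v^\top}{\sqrt{\chi^2+|X^\top q|^2}} .
\end{equation}
We shall see that $\chi=1+O(F^{-2})$ at all times. We use the same letter $\chi$ for all anchors.

\medskip\noindent{\sf\underline{Sites.}}
The network consists of \emph{machines}, arranged in generations $g=0,\dots,N-1$. Generation $g$ has $F^{7(N-1-g)}$ machines. Each machine has $8m$ two-dimensional blocks, its \emph{sites}. There is one \emph{clock site} of index $k$ for each $k=1,\dots,4m$, and there are $4m$ \emph{trigger sites}, all of index $4m$. A site $s$ of generation $g$ and index $k$ has the \emph{deadline}
\[
t_s:=g\tau+kF .
\]
Its basis vectors are $e_{s,1},e_{s,2}$. We set $e_s:=e_{s,1}$ and $h_s:=1$. The \emph{level} of $s$ is $y_s:=|X_s^\top e_s|$, the norm of the first row of $X_s$.

\medskip\noindent{\sf\underline{Gates.}}
A \emph{gate} is a scalar block $v$, with basis vector $e_v$, a scale $h_v>0$, a weight $c_v>0$, and a set $\mathrm{in}(v)$ of \emph{inputs}, which are sites or gates. Its level is $y_v:=X_v/h_v$, and its \emph{drive} is $\iota_v:=c_v\sum_{u\in\mathrm{in}(v)}y_u^2$. We call $v$ \emph{high} if $y_v\ge2$ and \emph{low} if $y_v\le1/F$. For each gate we add the anchored link
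\begin{equation}\label{eq:gatelink}
\Bigl(\frac{8h_v^2}\theta,\ \ \frac{\sqrt\theta}{2h_v}e_v+\sqrt{3c_v}\sum_{u\in\mathrm{in}(v)}\frac{e_u}{h_u}\Bigr).
\end{equation}
Lemma~\ref{lem:gates} will show that a gate becomes low under a large drive and high under a small one. There are two kinds of gates.

\medskip\noindent{\sf\underline{Circuit gates.}}
Each machine has two layered circuits, numbered $i=1,2$, whose gates have weight $c_v=1$. We describe them as Boolean circuits of NOR gates.
\begin{itemize}
\item For each $k\equiv i\pmod 4$ with $1\le k<4m$, layer $1$ has a gate whose only input is clock site $k$. Layer $2$ has a gate whose inputs are that gate and clock site $k+1$.
\item Layers $3,\dots,2L+2$ compute the OR of the $m$ gates of layer $2$ by an $F$-ary tree of depth $L$. Each node of the tree is a gate with $F$ inputs followed by a gate with one input.
\item In each of the layers $2L+3,\dots,3L+2$, every gate of the previous layer is the only input of $F$ gates. The $m$ gates of the last layer are the \emph{outputs}.
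\end{itemize}
Since $L$ is odd, the circuits have the following property for $0\le k<4m$:
\begin{equation}\label{eq:boolean}
\begin{gathered}
\text{if the true clock sites are exactly those of index at most $k$,}\\
\text{then the outputs of circuit $i$ are false if and only if $k\equiv i\!\!\pmod4$.}
\end{gathered}
\end{equation}
A gate in layer $d$ has scale given by $h_v^2=\theta^{3d}F^{-2-\max\{0,\,d-2L-2\}}$. Thus every circuit gate $u$ satisfies
\begin{equation}\label{eq:budget}
\sum_{v:\,u\in\mathrm{in}(v)}h_v^2\le\theta^3h_u^2 .
\end{equation}
Let $h_*$ be the scale of the outputs, so that $h_*^2=\theta^{9L+6}F^{-L-2}$, and set
\[
r:=h_*/F,\qquad\sigma:=r/F^6 .
\]
Assign to each site $s$ an output $o_i(s)$ of each circuit $i$ of its machine, with eight sites per output.

\medskip\noindent{\sf\underline{Brakes.}}
Each site $s$ of generation $g\ge1$ has its own gate $\mathrm{br}(s)$, its \emph{brake}, of scale $F^2$ and weight $F^{-6}$. The inputs of a brake are $F^6$ trigger sites of generation $g-1$. There are enough trigger sites to make these input sets disjoint, and we do so.

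\medskip\noindent{\sf\underline{Growth and control links.}}
Define symmetric matrices $M_0,M_1,M_2$ by
\[
M_0=\begin{pmatrix}1&0\\0&-7\end{pmatrix},\qquad
e^{M_1}=8\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
e^{M_2}=8\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.
\]
The smallest eigenvalue of $e^{M_1}$ and of $e^{M_2}$ is $4(3-\sqrt5)>e$. Hence $M_i\succ I\succeq M_0$ for $i=1,2$, and we can write $M_i-M_0=p_{i1}p_{i1}^\top+p_{i2}p_{i2}^\top$. Each of the three matrices has a positive eigenvalue, and yet
\begin{equation}\label{eq:floquet}
e^{M_0}e^{M_2}e^{M_1}e^{M_0}=64\begin{pmatrix}0&-e^{-6}\\e^{-6}&3e^{-14}\end{pmatrix}\quad\text{has norm less than }\frac14 .
\end{equation}
Let $a_1:=1+1/F$ and $a_2:=1-7/F$. Each site $s$ carries a parameter $\xi_s\in[F^{-2},1/2]$. For $j=1,2$ we add the two anchored \emph{growth links}
\[
\Bigl(a_j(1-\xi_s)F^2,\ \frac{e_{s,j}}F\Bigr),\qquad
\Bigl(a_j\xi_sF^2,\ \frac{e_{s,j}}F+\frac{e_{\mathrm{br}(s)}}{F^2}\Bigr).
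\]
In generation $0$ the brake term is omitted, and we set $y_{\mathrm{br}(s)}:=0$. For $i,j\in\{1,2\}$ we add the anchored \emph{control link}
\[
\Bigl(\frac{r^2}F,\ \frac{p_{ij}}r+\frac{\sqrt F}{h_*}\,e_{o_i(s)}\Bigr),
\]
where $p_{ij}$ is placed in the block $s$.

This completes the network. Each link meets at most $F^6+2$ blocks, and each block is met by $O(F)$ links. A greedy coloring therefore gives a partition into $J=O(F^7)$ classes, which we fix independently of $\xi=(\xi_s)_s$.

\medskip\noindent{\sf\underline{Initial point.}}
Each anchor starts at $X_c=H$ and each gate at $X_v=h_v$. Each site starts at $X_s=x(\xi_s)I_2$, where $x$ is the affine function with $x(F^{-2})=2$ and $x(1/2)=\sigma$.

\subsection{The forced dynamics}

The sites drive the gates and the gates control the sites. To break this circle, we first study a \emph{forced} dynamics, in which some gates are corrected after each step $X\mapsto X^+$ of GD. Forcing $v$ high replaces $y_v$ with $\max\{y_v,2\}$. Forcing it low replaces $y_v$ with $\min\{y_v,1/F\}$. For $0\le k<4m$, define the time windows
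\[
\mathcal W_{g,k}(u):=[\,g\tau+(k+u)F,\ g\tau+(k+1-u)F\,].
\]
The rules for generation $g$ are as follows.
\begin{itemize}
\item[(F1)] At times in $\mathcal W_{g,k}(5\theta)$, the outputs of circuit $i$ are forced low if $k\equiv i\pmod4$, and high otherwise.
\item[(F2)] If $g\ge1$, the brakes are forced high at times in $[g\tau-F,\,g\tau-4\theta F]$, and low at all times $t\ge g\tau+4\theta F$.
\end{itemize}
At any fixed time, the state of the forced dynamics is a continuous function of $\xi$. The next three lemmas hold along this dynamics, for every $\xi$, when $F$ is large. A superscript $+$ denotes the value after a step of GD and before forcing.

\begin{lem}[Equations of motion]\label{lem:motion}
At all times, anchors satisfy $\chi=1+O(F^{-2})$, gates satisfy $\sigma/h_v\le y_v=O(1)$, and sites satisfy $\|X_s\|=O(F)$. For a gate $v$,
\begin{equation}\label{eq:gate}
\frac{2y_v}{\sqrt{\chi^2+\theta y_v^2/4+3\iota_v}}\le y_v^+\le\Bigl(\frac2{\sqrt{\chi^2+3\iota_v}}+25\theta^2\Bigr)y_v+O(F^{-2}).
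\end{equation}
For a site $s$,
\begin{equation}\label{eq:site}
X_s^+=(\Lambda+F^{-1}C)X_s+O\bigl(F^{-6}\|X_s\|+F^3\sigma\bigr).
\end{equation}
Here $\Lambda$ is diagonal and, with $z_j$ the norm of row $j$ of $X_s$,
\begin{align*}
\Lambda_{jj}&=\frac{a_j(1-\xi_s)}{\sqrt{1+z_j^2/F^2}}+\frac{a_j\xi_s}{\sqrt{1+z_j^2/F^2+y_{\mathrm{br}(s)}^2}}+O(F^{-2}),\\
C&=\sum_{i,j=1}^2\frac{p_{ij}p_{ij}^\top}{\sqrt{\chi^2+|X_s^\top p_{ij}|^2/r^2+Fy_{o_i(s)}^2}} .
\end{align*}
Finally, $XX^\top\succeq c_0^2\sigma^2I$ at all times, for a constant $c_0\in(0,1]$.
\end{lem}

\begin{lem}[Gates]\label{lem:gates}
There is an integer $\ell=O(\ln F)$ with the following property. If at each of the times $t-\ell,\dots,t-1$ a gate $v$ has $\iota_v\le1-\theta$ and is not forced low, then it is high at time $t$ before forcing. If at each of these times it has $\iota_v\ge1+\theta$ and is not forced high, then it is low at time $t$ before forcing.
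\end{lem}

\begin{lem}[Sites]\label{lem:sites}
Let $s$ be a site of generation $g$.
\begin{itemize}
\item[(a)] Suppose that $t\ge g\tau+4\theta F$ or that $\xi_s=F^{-2}$. If $y_s(t)\ge1/2$, then $y_s(t+1)\ge\min\{2,\,y_s(t)+\frac1{3F}\}$.
\item[(b)] If $\xi_s=1/2$, then $\|X_s(t)\|=O(r/F)$ for all $t\in[g\tau,(g+1)\tau]$.
\end{itemize}
\end{lem}

\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{Step 1: choice of the parameters.}
We use the Poincar\'e-Miranda theorem (see~\cite{Kul97}): a continuous map from a box in $\R^d$ to $\R^d$ has a zero if, for each $s$, its $s$th coordinate is positive on one of the two faces normal to the $s$th axis and negative on the other. Apply it to the map $\xi\mapsto(y_s(t_s)-1)_s$ given by the forced dynamics. If $\xi_s=F^{-2}$, then $y_s(0)=2$, so $y_s(t_s)\ge2$ by Lemma~\ref{lem:sites}(a). If $\xi_s=1/2$, then $y_s(t_s)<1$ by Lemma~\ref{lem:sites}(b). We may therefore fix $\xi$ such that $y_s(t_s)=1$ for every site. By Lemma~\ref{lem:sites}(a), a site of generation $g$ then satisfies
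\begin{equation}\label{eq:schedule}
\begin{aligned}
y_s(t)&\le1-\theta&&\text{for }g\tau+4\theta F\le t\le t_s-3\theta F,\\
y_s(t)&\ge1+\theta&&\text{for }t\ge t_s+3\theta F .
\end{aligned}
\end{equation}
Indeed, a violation of the first bound would give $y_s(t_s)>1$.

\medskip\noindent\emph{Step 2: forcing has no effect.}
The inputs of a brake of generation $g$ have deadline $g\tau$. By~\eqref{eq:schedule}, its drive is at most $1-\theta$ on $[(g-1)\tau+4\theta F,\,g\tau-3\theta F]$, and at least $1+\theta$ from time $g\tau+3\theta F$ on. Since $\ell=o(F)$, Lemma~\ref{lem:gates} shows that (F2) never changes the state.

During $\mathcal W_{g,k}(4\theta)$, the clock sites of generation $g$ have level at least $1+\theta$ if their index is at most $k$, and at most $1-\theta$ otherwise. Call the former true and the latter false. Call a gate true if it is high and false if it is low. A circuit gate with a true input has drive at least $1+\theta$. A circuit gate with only false inputs has drive at most
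\[
\max\{F\cdot F^{-2},\ (1-\theta)^2+F^{-2}\}\le1-\theta .
\]
By~\eqref{eq:boolean}, any forcing within this window is towards the value given by the Boolean circuit. Lemma~\ref{lem:gates} and induction on $d$ now show that the gates in layer $d$ take their Boolean values, before forcing, at all times of $\mathcal W_{g,k}(4\theta)$ except possibly the first $d\ell$. As $(3L+2)\ell=o(F)$, rule (F1) never changes the state either.

Hence $\Sigma_t=X(t)X(t)^\top$ is a trajectory of GD for $Q$.

\medskip\noindent\emph{Step 3: the gap decreases slowly.}
Every link has norm $O(F^4)$, the largest being those of the brakes, and $J=O(F^7)$. Also, $\sigma^2$ is a constant multiple of $F^{-L-16}$. Lemma~\ref{lem:motion} gives $\|X(t)\|=O(F^3)$ and $\Sigma_t\succeq c_0^2\sigma^2I$. So all matrices in $\supp Q$ and all iterates have their eigenvalues in an interval $[\lambda_-,\lambda_+]$ with
\[
\lambda_+=O(F^{22}),\qquad\lambda_+/\lambda_-\le F^{L+39}.
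\]
Each machine has $O(m)$ blocks, so $D=O(F^{L+7N-7})$ and $\Delta_0\le G(\Sigma_0)\le D\lambda_+=O(F^{L+7N+15})$.

A trigger site of the last generation has level $1$ at time $N\tau$, and level at least $1+\frac1{3F}$ one step later. The gradient at time $N\tau$ therefore has norm $\|X^+-X\|_{\HS}\ge\frac1{3F}$. By~\eqref{eq:descent}, $\Delta_{N\tau}\ge\frac1{18F^2}$. Consequently
\begin{equation}\label{eq:slow}
\Delta_{N\tau}>F^{-8N}\Delta_0\qquad\text{whenever }N\ge L+18 .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Given $\eps$, choose $L$ odd with $L/(L+39)\ge1-\eps$. Given $\kappa$ large and $T\ge1$, let
\[
F=\lfloor\kappa^{1/(L+39)}\rfloor,\qquad N=\max\{L+18,\lceil T/\tau\rceil\},\qquad\nu=\lfloor N\tau/T\rfloor\ge\frac{N\tau}{2T}.
\]
The gaps are nonincreasing, so~\eqref{eq:slow} gives $\Delta_{\nu T}>F^{-8N}\Delta_0$. Hence some $t_0\in\{0,T,\dots,(\nu-1)T\}$ satisfies $\Delta_{t_0+T}/\Delta_{t_0}>F^{-8N/\nu}\ge F^{-16T/\tau}$. For large $F$,
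\[
F^{-16/\tau}\ge1-\frac{4\ln F}{F^{L+1}}\ge1-\frac1{(F+1)^L}\ge1-\frac1{\kappa^{1-\eps}} .
\]
So GD started at $\Sigma_{t_0}$ satisfies the strict inequality of the theorem.

To put the starting point in the support, replace $Q$ with $(1-\gamma)Q+\gamma\delta_{\Sigma_{t_0}}$. The first $T$ iterates, their objective values and the minimum value are all continuous at $\gamma=0$, so the inequality persists for small $\gamma>0$. Dividing all matrices by $\lambda_+$ places their spectra in $[1/\kappa,1]$ and does not change ratios of gaps. Finally, if $T\le\kappa^{1-\eps}$, then $T\le(F+1)^L\le\tau$. In that case $N=L+18$ and $D\le F^{8L+126}\le\kappa^8$.\qed

\appendix

\section{Omitted proofs}\label{app:proofs}

\subsection{Variance inequality and smoothness: Lemma~\ref{lem:basic}}\label{app:basic}

Let $\beta_1=\int\|A\|^{1/2}\ud Q$. By~\eqref{eq:order}, the matrix $\Sigma^{1/2}S(\Sigma)\Sigma^{1/2}$ lies between $\alpha\Sigma^{1/2}$ and $\beta_1\Sigma^{1/2}$. As a function of $\Sigma$ it is therefore a continuous self-map of $\{\alpha^2I\preceq\Sigma\preceq\beta_1^2I\}$. Brouwer's theorem gives a fixed point $\bar\Sigma$, and then $S(\bar\Sigma)=I$. By~\eqref{eq:ceiling}, $\bar\Sigma=\bar\Sigma^+\preceq\beta^2I$.

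Let $\T_A$ be the optimal map from $\bar\Sigma$ to $A$. By~\eqref{eq:order}, $\T_A\succeq\beta^{-1}\sqrt{\lambda_{\min}(A)}\,I$. By the gluing lemma there are random vectors $x\sim\bar b$ and $z\sim b$ such that $(z,\T_Ax)$ is an optimal coupling. Let $B$ be the second moment matrix of $b$. Taking expectations in~\eqref{eq:identity},
\[
W_2^2(b,A)-W_2^2(\bar b,A)-\langle I-\T_A,B-\bar\Sigma\rangle\ge\beta^{-1}\sqrt{\lambda_{\min}(A)}\;W_2^2(b,\bar b).
\]
Integrating with respect to $Q$ and using $S(\bar\Sigma)=I$ proves~\eqref{eq:variance}.

For $\Sigma=XX^\top\succ0$ and any square $Z$,~\eqref{eq:procrustes} gives
\[
2G(ZZ^\top)\le\int\|Z-\T_AX\|_{\HS}^2\ud Q(A)=2G(\Sigma)+2\langle(I-S)X,Z-X\rangle+\|Z-X\|_{\HS}^2 .
\]
Take $Z=SX$ to obtain~\eqref{eq:descent}, and $X=\bar\Sigma^{1/2}$ to obtain~\eqref{eq:smooth}.\qed

\subsection{Networks: Lemma~\ref{lem:network}}

The sign matrices $U$ commute with $\Sigma$, so $\T_{UA_jU}=U\T_{A_j}U$. Averaging over $U$ shows that $S$ is the block diagonal part of $J^{-1}\sum_j\T_{A_j}$. The bound $S\succeq\sigma\Sigma^{-1/2}$ follows from~\eqref{eq:order}.

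The matrix $\T_{A_j}$ is a direct sum, with one summand for each link of class $j$ and one for the remaining blocks. On the remaining blocks, $\T_{A_j}X=\sigma\Sigma^{-1/2}X$ has norm $\sigma$. Now restrict to the blocks met by a link $w$ of the class, and write $X$ for $X_{[w]}$. There, $A_j$ equals $A=\sigma^2I+J^2ww^\top$. Put
\[
z:=JX^\top w,\qquad R:=X^\top AX=zz^\top+\sigma^2X^\top X .
\]
Since $R^{1/2}\succeq zz^\top/|z|$,~\eqref{eq:map} gives $\T_A\succeq Jww^\top/|X^\top w|$. This proves the lower bound on $S_v$. Also,
\[
\T_AX=AXR^{-1/2}=Jwu^\top+\sigma^2XR^{-1/2},\qquad u:=R^{-1/2}z .
\]
The last term has norm at most $\sigma$ because $\sigma^2X^\top X\preceq R$, and $|u|\le1$ because $zz^\top\preceq R$. Let $\hat z=z/|z|$ and $\rho=\sigma\|X\|/|z|$. Then $u^\top\hat z\ge|z|\,\|R\|^{-1/2}\ge(1+\rho^2)^{-1/2}$, whence
\[
|u-\hat z|^2\le2-2(1+\rho^2)^{-1/2}\le\rho^2 .
\]
The lemma follows with $Y_{w,v}=w_vu_v^\top$.\qed

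\subsection{Equations of motion: Lemma~\ref{lem:motion}}

\emph{A priori bounds.}
The bounds in the first sentence of the lemma hold initially and are preserved by forcing, so it suffices to check them after a step of GD. Scalar blocks satisfy $X_v^+\ge\sigma$, since $S\succeq\sigma\Sigma^{-1/2}$.

For an anchor, the link $He_c$ has $\varrho=1$ and contributes $H+O(\sigma)$. The other link contributes at most $\omega/H=H/F^2$ in absolute value. Every anchor has $H\ge r=F^6\sigma$, so $\chi=1+O(F^{-2})$.

For the other blocks we use $\|Y_{w,v}\|\le|w_v|$. A gate $v$ receives $O(h_v)$ from its own link. By~\eqref{eq:budget} it receives $O(h_v)$ in total from the gates of which it is an input. An output is met by $16$ control links, each with $|w_v|=h_*F^{-5/2}$. A brake is met by two growth links, each with $|w_v|=O(1)$. In both cases,
\begin{equation}\label{eq:back}
\text{growth and control links contribute $O(h_v/F^2)$ to a gate $v$.}
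\end{equation}
Hence $y_v=O(1)$. A site is met by four growth links with $|w_s|=O(F)$ and by four control links with $|w_s|=O(r/F)$. It is an input of at most two gates $v$, whose links have $|w_s|=O(h_v^2\sqrt{c_v})=O(F)$. Hence $\|X_s\|=O(F)$.

\medskip\noindent\emph{Error terms.}
For an anchored link, $|X^\top w|\ge\omega\chi$, so $\varrho_w\le2(|q|+1/H)\|X_{[w]}\|$. The a priori bounds give the following orders of magnitude.
\[
\begin{array}{l|c|c}
\text{link}&|q|+1/H&\|X_{[w]}\|\\\hline
\text{circuit gate }v&O(\sqrt F/h_v)&O(F^2h_v)\\
\text{brake}&O(1)&O(F^3)\\
\text{growth}&O(1/F)&O(F^2)\\
\text{control of site }s&O(1/r)&O(Fr+\|X_s\|)
\end{array}
\]
For the first row, note that $H=O(Fh_v)$ and that a gate $u\in\mathrm{in}(v)$ has $h_v\le h_u=O(\sqrt Fh_v)$. Sites occur as inputs only in layers $1$ and $2$, where $h_v$ is of order $1/F$. Thus $\sigma\varrho_w=O(F^3\sigma)$ for all links other than control links. For control links, $\sigma\varrho_w=O(F\sigma+F^{-6}\|X_s\|)$.

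\medskip\noindent\emph{Gates.}
By~\eqref{eq:gain}, the link~\eqref{eq:gatelink} has gain $2/\sqrt{\chi^2+\theta y_v^2/4+3\iota_v}$ on $v$. The lower bound on $S_v$ in Lemma~\ref{lem:network} gives the left inequality of~\eqref{eq:gate}. The gain of the same link on an input $u$ is a multiple of $e_ue_u^\top$, of norm at most
\begin{equation}\label{eq:feedback}
\frac{25\,c_vh_v^2}{\theta\,h_u^2}.
\end{equation}
By~\eqref{eq:budget}, these gains sum to at most $25\theta^2$ on any gate $u$. For growth and control links we use~\eqref{eq:back}. The remaining errors add up to $O(F^3\sigma)=O(h_v/F^4)$. This proves the right inequality.

\medskip\noindent\emph{Sites.}
By~\eqref{eq:gain}, the control links have total gain $C/F$ on $s$. The growth links give the two main terms of $\Lambda_{jj}$, where replacing $\chi$ by $1$ costs $O(F^{-2})$. By~\eqref{eq:feedback}, the gates of which $s$ is an input add $O(F^{-2})$ to $\Lambda_{11}$. Together with the error terms above, this is~\eqref{eq:site}.

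\medskip\noindent\emph{Smallest eigenvalue.}
Only the sites remain to be considered. Since $\|X_s\|=O(F)$, the growth links with weight $1-\xi_s$ give $S_s\succeq c_0I$ for a constant $c_0\in(0,1]$. Let $\Sigma_s=X_sX_s^\top$ and $\mu=\lambda_{\min}(\Sigma_s)^{1/2}$. Using also $S_s\succeq\sigma\Sigma_s^{-1/2}$, we find
\[
(\Sigma_s^+)^{-1}=S_s^{-1}\Sigma_s^{-1}S_s^{-1}\preceq\mu^{-1}S_s^{-1}\Sigma_s^{-1/2}S_s^{-1}\preceq(\mu\sigma)^{-1}S_s^{-1}\preceq(c_0\mu\sigma)^{-1}I .
\]
So the inequality $\mu\ge c_0\sigma$, which holds initially, is preserved.\qed

\subsection{Gates: Lemma~\ref{lem:gates}}

Suppose that $\iota_v\le1-\theta$. For $y_v\le2$, the denominator on the left of~\eqref{eq:gate} is at most $\sqrt{4-\theta}$. The left-hand side is increasing in $y_v$, so in all cases $y_v^+\ge\min\{2,(1+\theta/8)y_v\}$. Since $y_v\ge\sigma/h_v\ge F^{-O(1)}$, the gate is high after $O(\ln F)$ such steps and stays high. Forcing high can only increase $y_v$.

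Suppose that $\iota_v\ge1+\theta$. Then $2/\sqrt{\chi^2+3\iota_v}\le1-\theta/4$, and $25\theta^2\le\theta/8$. Hence $y_v^+\le(1-\theta/8)y_v+O(F^{-2})$. Since $y_v=O(1)$, the gate is low after $O(\ln F)$ such steps and stays low. Forcing low can only decrease $y_v$.\qed

\subsection{Sites: Lemma~\ref{lem:sites}}\label{app:sites}

(a) Either $y_{\mathrm{br}(s)}\le1/F$, by (F2) or because $g=0$, or else $\xi_s=F^{-2}$. In both cases $\Lambda_{11}=a_1/\sqrt{1+y_s^2/F^2}+O(F^{-2})$. The formula for $C$ shows that $\|CX_s\|=O(r)$. The first row of~\eqref{eq:site} therefore gives
\[
y_s^+\ge f(y_s)-O(F^{-2})(1+y_s),\qquad f(y):=\frac{(1+1/F)\,y}{\sqrt{1+y^2/F^2}} .
\]
For $1/2\le y_s\le3$, the right-hand side is $y_s+y_s/F-O(F^{-2})\ge y_s+\frac1{3F}$. For $y_s\ge3$ it is at least $f(3)-O(1/F)\ge2$, because $f$ is increasing and $y_s=O(F)$.

\medskip\noindent(b) At all times,~\eqref{eq:site} gives
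\begin{equation}\label{eq:crude}
\|X_s^+\|\le(1+O(1/F))\|X_s\|+O(F^3\sigma).
\end{equation}
If $g=0$, the site starts with norm $\sigma$. If $g\ge1$, its brake is high throughout $[g\tau-F,\,g\tau-4\theta F]$. During this time $\|\Lambda\|\le\frac12+\frac1{2\sqrt5}+o(1)$, so $\|X_s^+\|\le\frac34\|X_s\|+O(F^3\sigma)$. There are at least $F/2$ such steps, and they reduce $\|X_s\|$ from $O(F)$ to $O(F^3\sigma)$. In both cases,~\eqref{eq:crude} shows that $\|X_s\|=O(F^4\sigma)=O(r/F^2)$ on $[g\tau,\,g\tau+4F]$.

We claim that $\|X_s\|\le r/F$ at each time $g\tau+4jF$ with $1\le j\le m$. By~\eqref{eq:crude}, this implies (b). The case $j=1$ has just been proved. Assume the claim for some $j<m$, and consider the next $4F$ steps. During these steps $\|X_s\|=O(r/F)$ by~\eqref{eq:crude}, and $y_{\mathrm{br}(s)}\le1/F$. So~\eqref{eq:site} becomes
\[
X_s^+=\bigl(I+F^{-1}M(t)\bigr)X_s+O(F^3\sigma),\qquad M(t)=M_0+C+O(1/F),
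\]
where $\|M(t)\|\le C_0$ for an absolute constant $C_0$.

In the formula for $C$, a denominator is $1+o(1)$ if the corresponding output is low, and at least $2\sqrt F$ if it is high. By (F1), on the four windows $\mathcal W_{g,k}(5\theta)$ with $k=4j,\dots,4j+3$, the matrix $M(t)$ equals $M_0$, $M_1$, $M_2$, $M_0$ respectively, up to $o(1)$. These windows contain all but $40\theta F+O(1)$ of the $4F$ times. Replacing the factors one at a time, we find that the time-ordered product of the matrices $I+M(t)/F$ is within $C_1\theta+o(1)$ of the matrix~\eqref{eq:floquet}, where $C_1$ is an absolute constant.

We now fix $\theta:=\min\{1/200,\,1/(8C_1)\}$. The product then has norm at most $1/2$ for large $F$. After the $4F$ steps,
\[
\|X_s\|\le\frac r{2F}+O(F^4\sigma)\le\frac rF ,
\]
which completes the induction.\qed

\subsection{Planar examples: Proposition~\ref{pro:planar}}

Let $\alpha=\kappa^{-1/2}$ and $p\in[\alpha^2,1]$, and put $q=1+\alpha^2-p$. Let $Q$ be uniform on the symmetric matrices with diagonal $(p,q)$ and eigenvalues $\alpha^2$ and $1$; they differ only in the sign of the off-diagonal entry. A positive definite $2\times2$ matrix $R$ satisfies
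\[
R^{1/2}=\frac{R+\sqrt{\det R}\,I}{(\Tr R+2\sqrt{\det R})^{1/2}} .
\]
It follows that GD preserves the diagonal matrices $\Sigma=\diag(x_1^2,x_2^2)$, $x_1,x_2>0$, and that
\[
x^+=\frac{Bx}{\sqrt{x^\top Bx}},\qquad2G(\Sigma)=|x|^2-2\sqrt{x^\top Bx}+1+\alpha^2,\qquad B:=\begin{pmatrix}p&\alpha\\\alpha&q\end{pmatrix}.
\]
Let $\lambda_1\ge\lambda_2\ge0$ be the eigenvalues of $B$. The Perron eigenvector $\bar x$ with $|\bar x|^2=\lambda_1$ is a fixed point, so it represents the barycenter. Thus $2[G(\Sigma)-G(\bar\Sigma)]=|x|^2-2\sqrt{x^\top Bx}+\lambda_1$.

For the first instance take $p=1/3$ and start at $x=(\sqrt p,\alpha)$. Both $x$ and $x^+$ have the form $(\sqrt p+O(\alpha^2),\,O(\alpha))$, and $\lambda_1=2/3+O(\alpha^2)$. So $2\Delta_0$ and $2\Delta_1$ both equal $1/3+O(1/\kappa)$.

For the second take $p=q$, so that $\lambda_{1,2}=(1\pm\alpha)^2/2$, and start at $x=(\alpha,1)$. The difference $d=x_2-x_1$ obeys $d^+=\lambda_2d/\sqrt{x^\top Bx}$. Initially $|x|^2=\lambda_1+\lambda_2$, so $x^\top Bx\le2\lambda_1^2$. At later times $|x|^2\le\lambda_1$, so $x^\top Bx\le\lambda_1^2$. Hence $d_T^2\ge\frac12(\lambda_2/\lambda_1)^{2T}d_0^2$. It remains to note that $W_2^2(b_t,\bar b)=|x(t)-\bar x|^2\ge d_t^2/2$, with equality at $t=0$.\qed

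\end{document}
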